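\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cB{\mathcal{B}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\ud{\,\mathrm{d}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\re{Re}

\title[A short proof of odd kink stability]{A short proof of asymptotic stability
under odd perturbations for kinks with one internal mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kowalczyk and Martel that a kink with one
internal mode, satisfying the Fermi golden rule, is asymptotically stable under odd
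perturbations in the energy space. The proof uses one virial estimate. This estimate
is closed by the Plancherel theorem in time and a compactness lemma for an ordinary
differential equation, which controls the radiation and the internal mode together.
The spectral assumption can be weakened to the absence of other odd eigenvalues and
of an odd resonance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
We study real solutions of
\begin{equation}\label{eq:phi}
\phi_{tt}-\phi_{xx}+W'(\phi)=0,\quad (t,x)\in\R\times\R,
\end{equation}
for a double-well potential $W:\R\to[0,\infty)$ such that
\begin{equation}\label{on:W}
\begin{cases}
\mbox{$W$ is smooth, even, and positive on $(-1,1)$,}\\
\mbox{$W(1)=W'(1)=0$ and $W''(1)=\omega^2$ with $\omega>0$.}
\end{cases}
\end{equation}
The \emph{kink} is the odd solution $H$ of $H''=W'(H)$ with $H(\pm\infty)=\pm1$.
One has $H'>0$, and $H-1$ is $O(e^{-\omega x})$ for $x\geq0$, as are all its
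derivatives. Linearization at $H$ gives the operator
\[
L_0=-\partial_{xx}+P_0,\quad P_0=W''(H).
\]
Its ground state is the even function $H'$, with eigenvalue $0$, so $L_0$ is coercive
on odd functions. With the conservation of energy, this yields the classical stability
property (see \cite{HPW,KMMV}): \emph{if $(\phi-H,\phi_t)(0)$ is odd and its norm in
$H^1\times L^2$ is at most $\delta$, with $\delta$ small, then $\phi$ is global and
odd, $(\phi-H,\phi_t)\in C(\R;H^1\times L^2)$, and}
\begin{equation}\label{eq:stab}
\sup_{t\in\R}\|(\phi-H,\phi_t)(t)\|_{H^1\times L^2}\leq C\delta.
\end{equation}
Kowalczyk and Martel \cite{KM} proved local convergence to the kink under three
hypotheses.

\begin{hypothesis}[Internal mode]
There are $\lambda\in(0,\omega)$ and a real, odd, nonzero function $Y\in H^2(\R)$
with $L_0Y=\lambda^2Y$.
\end{hypothesis}

\begin{hypothesis}[Fermi golden rule]
The equation $L_0g=4\lambda^2g$ has a real, odd, bounded solution with
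$\int_\R W'''(H)Y^2g\neq0$.
\end{hypothesis}

The third hypothesis involves two Darboux transformations. For them to be defined,
$\lambda^2$ is understood, as in \cite{KM}, to be the second eigenvalue of $L_0$, so
that the even function $Z$ below has no zero. Let
\[
p_0=\frac{H''}{H'},\quad U_0=\partial_x-p_0,\quad Z=U_0Y,\quad
p_1=\frac{Z'}{Z},\quad U_1=\partial_x-p_1.
\]
Then $L_0=U_0^\star U_0$ and
\begin{align*}
L_1&:=U_0U_0^\star=\lambda^2+U_1^\star U_1=-\partial_{xx}+P_1,&P_1&=p_0^2-p_0',\\
L_2&:=\lambda^2+U_1U_1^\star=-\partial_{xx}+P_2,&P_2&=\lambda^2+p_1^2-p_1'.
\end{align*}
In particular, $L_1Z=\lambda^2Z$ and $U_1U_0L_0=L_2U_1U_0$.

\begin{hypothesis}[Spectral assumption]
For some $\gamma\in(0,1)$, the number of negative eigenvalues of
$-(1-\gamma)\partial_{xx}-\frac12xP_2'$ is at most one.
\end{hypothesis}

An eigenfunction for the lowest eigenvalue is even, so Hypothesis~3 gives
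\begin{equation}\label{eq:H3}
\frac12\int_\R xP_2'v^2\leq(1-\gamma)\int_\R(v')^2\quad
\mbox{for all odd $v\in H^1(\R)$.}
\end{equation}

\begin{remark}
In the arXiv version of \cite{KM}, the operator in Hypothesis~3 is misprinted with
$+\frac12xP_2'$, a condition which every attractive potential would satisfy.
Inequality \eqref{eq:H3} is the form in which the hypothesis is spelled out in
\cite[Sect.~7]{KM}, and it is the one required by the virial argument of
\cite[Sect.~5]{KM}.
\end{remark}

We use Hypothesis~3 only through the following consequence (Lemma~\ref{LE:S}), which
says that $L_0$ has no odd resonance and no odd eigenfunction other than $Y$:
\begin{equation}\label{eq:S}\tag{S}
\mbox{if $\mu\in\R$, $L_0h=\mu h$, $h(0)=0$ and $h'\in L^2(0,\infty)$, then
$h\in\CC Y$.}
\end{equation}

\begin{theorem}\label{TH:1}
Let $W$ satisfy \eqref{on:W} and Hypotheses~1, 2 and~3. There is $\delta>0$ with the
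following property. If $\phi$ solves \eqref{eq:phi} and $(\phi-H,\phi_t)(0)$ is odd,
with norm at most $\delta$ in $H^1(\R)\times L^2(\R)$, then for every bounded
interval $I$,
\[
\lim_{t\to\pm\infty}\|(\phi-H,\phi_t)(t)\|_{H^1(I)\times L^2(I)}=0.
\]
The same holds if Hypothesis~3 is replaced by \eqref{eq:S}.
\end{theorem}

Without its last sentence, this is \cite[Theorem~1]{KM}. Our proof takes for granted
only \eqref{eq:stab} and the textbook asymptotics for linear differential equations
recalled at the end of this section.

\subsection{References}
The damping of internal modes by radiation was brought to light in \cite{Si,SW}. For
odd perturbations of the $\phi^4$ kink in the energy space, asymptotic stability is
due to Kowalczyk, Martel and Mu\~noz \cite{KMM}. The proof of Theorem~\ref{TH:1} in
\cite{KM} builds on \cite{KMM2,KMMV} and has four parts: a virial estimate at large
scale, a functional adapted to the Fermi golden rule, upper and lower bounds for a
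regularization of $U_1U_0$, and a second virial estimate, at another scale, for the
transformed evolution. Schemes with two virial estimates are also used for several
internal modes in \cite{CM1,CMS}, for an unstable soliton in \cite{LL}, and for moving
kinks in \cite{CLY}. The last paper mentions a related preprint of Kowalczyk and
Martel, which we have not seen.

The closest method to ours is that of Cuccagna and Maeda, who replace the second
virial estimate by Kato smoothing and observe that repulsivity then becomes
unnecessary. See \cite{CM2} for a Schr\"odinger equation and \cite{CM3,CDM} for other
models. There, a Fourier transform in time leads to resolvent bounds, which are
obtained from Jost functions. We also take the Fourier transform in time, with two
differences. We need only a qualitative inequality, which follows from weak
compactness. Moreover, the square of the internal mode is one of the unknowns in this
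inequality, so the Fermi golden rule needs no separate dynamical argument.

Several ingredients are borrowed, and are proved again below. The virial estimate of
Sect.~\ref{S:3}, including the cubic inequality \eqref{eq:cubic}, is a half-line
version of the one in \cite{KMM2,KM}. The variable $w$, in real form, and a quadratic
correction similar to our $a^2Q$ appear in \cite{KMM}. Lemma~\ref{LE:S} carries out an
argument indicated in \cite[Remark~1]{KM}. Proofs by contradiction and compactness are
classical for the limiting absorption principle \cite{Ag}, and the reduction of
asymptotic stability to a linear Liouville property goes back to Martel and
Merle \cite{MM}.

\subsection{Applications}
The models treated in \cite{KM} are all covered, since we assume nothing more.

\begin{example}[The $\phi^4$ model and its perturbations]
For $W=\frac14(\phi^2-1)^2$, one has $H=\tanh(x/\sqrt2)$, $\omega^2=2$ and
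$\lambda^2=\frac32$. Up to constant factors, $Y=H\sech(x/\sqrt2)$ and
$Z=\sech(x/\sqrt2)$, so $P_2\equiv2$. We refer to \cite{KM} for Hypothesis~2 in this
case, and for the persistence of the three hypotheses under small multiplicative
perturbations of $W$.
\end{example}

\subsection{Outline of proof}
In Sect.~\ref{S:2}, we describe the solution by a radiation term $u$ and by the square
$w$ of the complex amplitude of the internal mode. To leading order, they solve the
\emph{linear} system
\begin{equation}\label{eq:lin}
u_{tt}+L_0u+\lambda^2(w+\bar w)Q=0,\qquad \dot w=2i\lambda w,
\end{equation}
where $Q$ is a fixed localized function. In Sect.~\ref{S:3}, the virial estimate
bounds, in time average, a norm $[u]_A$ by $|w|$ and a local norm of $u$. The constant
does not depend on the scale $A$, and $[u]_A$ tends to $\|u_x\|_{L^2}$ as
$A\to\infty$.

In Sect.~\ref{S:4}, we show that \eqref{eq:lin} has no nonzero time-harmonic solution
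with $u$ odd, $u\perp Y$ and $u_x\in L^2$. For $w=0$ this is \eqref{eq:S}, and for
$w\neq0$ it is the Fermi golden rule. In Sect.~\ref{S:5}, we deduce by compactness
that, for $A$ large, $|w|$ and the local norm of $u$ are small compared with $[u]_A$,
first at each frequency and then in time average. The two estimates are combined in
Sect.~\ref{S:6}.

\subsection*{Notation}
By oddness, we work from now on in the half-line $x>0$, with the Dirichlet condition
at $x=0$. Function spaces and integrals in $x$ refer to $(0,\infty)$. We write
$\|\cdot\|$ for the $L^2$ norm and $\langle h,k\rangle=\int hk$. We normalize
$\|Y\|=1$ and set $h^\perp=h-\langle h,Y\rangle Y$. The constants denoted by $C$, or
implicit in $\lesssim$, depend only on $W$.

Let
\[
\nu=\sqrt{\omega^2-\lambda^2},\quad\kappa=\nu/5,\quad\rho(x)=e^{-\kappa x},\quad
A_0=\max(1,2/\kappa).
\]
For $A\geq A_0$ and $h\in H^1_0$, we define
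\[
\zeta_A(x)=e^{-x/A},\qquad[h]_A=\|(\zeta_Ah)'\|.
\]
Since $|\zeta_Ah|\leq\sqrt x\,[h]_A$ and $h'=\zeta_A^{-1}(\zeta_Ah)'+h/A$, we have,
uniformly in $A$,
\begin{equation}\label{eq:loc}
|h|\lesssim\rho^{-1}[h]_A,\qquad\|\rho^2h\|+\|\rho^2h'\|\lesssim[h]_A.
\end{equation}
We fix a real function $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For
$T\geq1$, the time cutoff $\theta(t)=\chi(t/T)$ satisfies, uniformly in $T$,
\begin{equation}\label{eq:theta}
\int_\R\big(|\theta\dot\theta|+\dot\theta^2+\ddot\theta^2\big)\ud t\lesssim1.
\end{equation}

\subsubsection*{Asymptotics for linear equations}
Let $c\in\R$ and let $q$ be continuous and exponentially decaying. The equation
$y''=(c+q)y$ has a basis of solutions which behave at $+\infty$, together with their
first derivatives, like $e^{\pm\sqrt c\,x}$ if $c\neq0$, and like $1$ and $x$ if $c=0$
\cite[Ch.~XI, Sects.~8--9]{Ha}. Hence, if $y\not\equiv0$ is a solution with
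$y'\in L^2$, then
\begin{equation}\label{eq:ode}
c\geq0,\quad\mbox{$e^{\sqrt c\,x}y$ has a finite nonzero limit,}\quad
\mbox{$y'/y+\sqrt c$ decays exponentially.}
\end{equation}
The last point follows from
$y'+\sqrt c\,y=-\int_x^\infty e^{\sqrt c(x-s)}q(s)y(s)\ud s$. In particular, $H'$ is
comparable to $e^{-\omega x}$, and $|Y|+|Y'|\lesssim e^{-\nu x}=\rho^5$.

\section{Decomposition of the solution}\label{S:2}

Set $R=\frac12W'''(H)Y^2$ and
\[
Q(x)=H'(x)\int_0^x\frac1{H'(y)^2}\int_y^\infty H'(s)R^\perp(s)\ud s\ud y.
\]
Then $L_0Q=R^\perp$ and $Q(0)=0$. Since $|R^\perp|\lesssim e^{-\nu x}$ and
$\nu<\omega$, we have $|Q|+|Q'|\lesssim\rho^5$. The function $g'$ is bounded because
$g$ and $g''$ are. Integration by parts thus gives $\langle Y,g\rangle=0$ and, by
Hypothesis~2,
\begin{equation}\label{eq:Q}
\lambda^2\langle Q,Y\rangle=\langle R^\perp,Y\rangle=0,\qquad
4\lambda^2\langle Q,g\rangle=\langle R,g\rangle\neq0.
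\end{equation}

Let $\phi$ be as in Theorem~\ref{TH:1}, with $\delta\in(0,1)$ small enough for
\eqref{eq:stab}, and let $\varphi=\phi-H$. We define $a(t)$, $w(t)$ and $u(t,x)$ by
\begin{equation}\label{eq:dec}
a=\langle\varphi,Y\rangle,\qquad w=\Big(a-\frac i\lambda\dot a\Big)^2,\qquad
\varphi=aY-a^2Q+u.
\end{equation}
By \eqref{eq:stab} and \eqref{eq:Q}, $u\in C(\R;H^1_0)\cap C^1(\R;L^2)$ and, for all
$t$,
\begin{equation}\label{eq:unif}
\langle u,Y\rangle=0,\qquad
|a|+|\dot a|+\|u\|_{L^\infty}+\|u\|_{H^1}+\|u_t\|\lesssim\delta.
\end{equation}
Our aim is to prove that, for a suitable $A$, the bounded function
\[
D(t)=\big([u(t)]_A^2+|w(t)|^2\big)^{\frac12}
\]
belongs to $L^2(\R)$. In the equation of $u$, we single out the nonlinearity at
$x=+\infty$,
\[
n(s)=W'(1+s)-\omega^2s=O(s^2).
\]

\begin{lemma}\label{LE:eq}
The pair $(u,w)$ satisfies
\begin{equation}\label{eq:uw}
\begin{cases}
u_{tt}+L_0u+\lambda^2(w+\bar w)Q=-n(u)+f,\\
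\dot w-2i\lambda w=r,
\end{cases}
\end{equation}
where $|f|\lesssim\delta\rho^4D$ and $|r|\lesssim\delta D$ for every $A\geq A_0$.
\end{lemma}

\begin{proof}
Let $B(p,s)=\int_0^1(1-\sigma)W'''(p+\sigma s)\ud\sigma$. By Taylor's formula,
\[
\varphi_{tt}+L_0\varphi=-N,\quad N=\varphi^2B(H,\varphi),\quad n(u)=u^2B(1,u),\quad
R=Y^2B(H,0).
\]
With $\psi=aY-a^2Q$, we thus have $N=a^2R+n(u)+N_*$, where
\[
N_*=u^2\big[B(H,\varphi)-B(1,u)\big]+2u\psi B(H,\varphi)
+\big[\psi^2B(H,\varphi)-a^2Y^2B(H,0)\big].
\]
The function $B$ is smooth, $|H-1|+|Y|+|Q|\lesssim\rho^5$ and $a^2\leq|w|$. Hence
\eqref{eq:unif} and \eqref{eq:loc} give
\[
|N_*|\lesssim\delta\rho^5(|u|+a^2)\lesssim\delta\rho^4D,\qquad
|\langle n(u),Y\rangle|\lesssim\delta D.
\]
In particular, $m=\langle N,Y\rangle$ satisfies $|m|\lesssim D$. From
$\ddot a+\lambda^2a=-m$, we obtain
\[
r=\frac{2i}\lambda\Big(a-\frac i\lambda\dot a\Big)m,\qquad
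(a^2)_{tt}=-\lambda^2(w+\bar w)-2am.
\]
Finally, $u=\varphi^\perp+a^2Q$ solves
$u_{tt}+L_0u=-N^\perp+a^2R^\perp+(a^2)_{tt}Q$. This is the first equation of
\eqref{eq:uw}, with $f=\langle n(u),Y\rangle Y-N_*^\perp-2amQ$. The bounds on $f$ and
$r$ follow.
\end{proof}

Note that $u_{tt}-u_{xx}\in C(\R;L^2)$. The multiplier identities of
Sects.~\ref{S:3} and~\ref{S:6} are therefore justified by mollifying in $x$ the odd
extension of $u$.

\section{Virial estimate at large scale}\label{S:3}

The first of our two estimates bounds $D$ by $|w|$ and a local norm of $u$. It uses
neither the Fermi golden rule nor the spectral assumption.

\begin{proposition}\label{PR:1}
There is $C_0>0$, depending only on $W$, such that if $A\geq A_0$, $A^2\delta$ is
small enough and $T\geq1$, then
\[
\int_\R\theta^2D^2\ud t\leq
CA\delta^2+C_0\int_\R\theta^2\big(\|\rho^2u\|^2+|w|^2\big)\ud t.
\]
\end{proposition}

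\begin{proof}
Let
\[
\Phi(x)=\int_0^x\zeta_A^2,\qquad\Lambda u=\Phi u_x+\frac12\Phi'u,\qquad
\cI=\langle\Lambda u,u_t\rangle.
\]
We have $0\leq\Phi\leq\min(x,A)$, so $|\cI|\lesssim A\delta^2$. Since $\Phi$ and $u$
vanish at $0$, no boundary term appears when we integrate by parts. The operator
$\Lambda$ is antisymmetric, and
\[
-\langle\Lambda u,u_{xx}\rangle=\int\Phi'u_x^2-\frac14\int\Phi'''u^2
=\int\zeta_A^2\Big(u_x^2-\frac{u^2}{A^2}\Big)
=\int\zeta_A^2\Big(u_x-\frac uA\Big)^2=[u]_A^2.
\]
Therefore, by \eqref{eq:uw},
\begin{align*}
\dot\cI&=-[u]_A^2+\frac12\int\Phi P_0'u^2
+\big\langle\Lambda u,f-\lambda^2(w+\bar w)Q\big\rangle
+\int\zeta_A^2\Big(\int_0^un(s)\ud s-\frac12un(u)\Big)\\
&=-[u]_A^2+I_1+I_2+I_3.
\end{align*}
From $x|P_0'|\lesssim\rho^4$, we get $|I_1|\lesssim\|\rho^2u\|^2$. By
Lemma~\ref{LE:eq} and \eqref{eq:loc},
\[
|I_2|\lesssim(|w|+\delta D)\int\rho^4\big(x|u_x|+|u|\big)
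\lesssim|w|\,[u]_A+\delta[u]_A^2.
\]
Next, $|I_3|\lesssim J$, where $J=\int\zeta_A^2|u|^3$. Integrating by parts,
\[
J=\int e^{x/A}|\zeta_Au|^3=-3A\int\zeta_A|u|u\,(\zeta_Au)_x
\leq3A\|u\|_{L^\infty}^{\frac12}J^{\frac12}[u]_A,
\]
and so
\begin{equation}\label{eq:cubic}
J\leq9A^2\|u\|_{L^\infty}[u]_A^2\lesssim A^2\delta[u]_A^2.
\end{equation}
For $A^2\delta$ small, Young's inequality now gives
\[
D^2\leq-2\dot\cI+C_0\big(\|\rho^2u\|^2+|w|^2\big).
\]
We multiply by $\theta^2$, integrate by parts in time, and use \eqref{eq:theta}.
\end{proof}

\section{The stationary problem}\label{S:4}

Each of Hypotheses~2 and~3 gives a Liouville property for an ordinary differential
equation. They are used nowhere else.

\begin{lemma}\label{LE:F}
If $b\in\CC$, $(L_0-4\lambda^2)h=bQ$, $h(0)=0$ and $h'\in L^2$, then $b=0$.
\end{lemma}

\begin{proof}
The Wronskian $hg'-h'g$ vanishes at $0$ and its derivative is $bQg$, so it tends to
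$b\langle Q,g\rangle$ at $+\infty$. On the other hand, its mean value tends to $0$:
\[
\Big|\frac1X\int_0^X(hg'-h'g)\Big|=\frac1X\Big|h(X)g(X)-2\int_0^Xh'g\Big|
\leq\frac{3\|g\|_{L^\infty}\|h'\|}{\sqrt X}.
\]
Thus $b=0$ by \eqref{eq:Q}.
\end{proof}

\begin{lemma}\label{LE:S}
Hypothesis~3 implies \eqref{eq:S}.
\end{lemma}

\begin{proof}
Let $\cB$ be the algebra of smooth functions on $[0,\infty)$ whose derivatives of all
positive orders decay exponentially. Its elements are bounded, and $P_0\in\cB$. By
\eqref{eq:ode} for $H'$ and the equation $p_0'=P_0-p_0^2$, we have $p_0\in\cB$. Hence
$P_1\in\cB$, with limit $\omega^2$. By \eqref{eq:ode} for $Z$ and the equation
$p_1'=P_1-\lambda^2-p_1^2$, we have $p_1\in\cB$, and hence $P_2\in\cB$.

Let $h$ be as in \eqref{eq:S}. We may assume that it is real, and we view it as an odd
solution on $\R$. By \eqref{eq:ode} and the equation of $h$, we have $h\in\cB$. Thus
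$v=U_1U_0h$ is odd, belongs to $\cB$, and solves $v''=(P_2-\mu)v$. This equation gives
\[
\Big[x\big((v')^2-vv''\big)+vv'\Big]'=2(v')^2-xP_2'v^2,
\]
and the bracket vanishes at $0$ and at $+\infty$. Inequality \eqref{eq:H3} holds for
$v$, as one sees by applying it to $e^{-|x|/A}v$ and letting $A\to\infty$. Therefore
\[
\int(v')^2=\frac12\int xP_2'v^2\leq(1-\gamma)\int(v')^2,
\]
and $v=0$. It follows that $U_0h=c_1Z$, and then that $h=c_1Y+c_2H'$, for some
constants $c_1$ and $c_2$. Since $h(0)=0$, we have $c_2=0$.
\end{proof}

From now on, we assume \eqref{eq:S} in place of Hypothesis~3.

\section{Estimate of the local norm and of the internal mode}\label{S:5}

The second estimate goes in the direction opposite to Proposition~\ref{PR:1}, and its
constant can be made small.

\begin{proposition}\label{PR:2}
For every $\eps>0$, there is $A\geq A_0$, depending only on $\eps$ and $W$, such that
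for all $T\geq1$,
\[
\int_\R\theta^2\big(\|\rho^2u\|^2+|w|^2\big)\ud t\leq
CA\delta^2+(\eps+CA\delta^2)\int_\R\theta^2D^2\ud t.
\]
\end{proposition}

We first prove the corresponding inequality at a fixed time frequency $\tau$.

\begin{lemma}\label{LE:C}
For every $\eps>0$, there is $A\geq A_0$ with the following property. Let $\tau\in\R$,
$b^\pm\in\CC$, and let $h\in H^1_0$ and $F\in L^2$ be complex-valued functions such
that
\[
\langle h,Y\rangle=0,\qquad(L_0-\tau^2)h+\lambda^2(b^++b^-)Q=F.
\]
Then
\begin{equation}\label{eq:C}
\|\rho^2h\|^2+\sum_\pm|b^\pm|^2\leq\eps[h]_A^2
+A\Big(\|\rho^2F\|^2+\sum_\pm|(\tau\mp2\lambda)b^\pm|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for some $\eps>0$ and each integer $A=j\geq A_0$, there are
$\tau_j,b_j^\pm,h_j,F_j$ for which \eqref{eq:C} fails. By homogeneity, we may assume
that the left-hand side equals $1$. Then
\[
[h_j]_j^2\leq\eps^{-1},\qquad\|\rho^2F_j\|\to0,\qquad(\tau_j\mp2\lambda)b_j^\pm\to0.
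\]
Along a subsequence, $\tau_j\to\tau\in[-\infty,\infty]$, $b_j^\pm\to b^\pm$, and
$(\zeta_jh_j)'$ converges weakly in $L^2$. Let $h$ be the primitive of this weak limit
with $h(0)=0$, so that $h'\in L^2$. Since $\zeta_j\to1$, we have $h_j\to h$ pointwise.
Moreover, $|h_j|\lesssim\eps^{-\frac12}\rho^{-1}$ by \eqref{eq:loc}. By dominated
convergence, $h_j\to h$ in the sense of distributions, $\langle h,Y\rangle=0$, and
\begin{equation}\label{eq:one}
\|\rho^2h\|^2+|b^+|^2+|b^-|^2=1.
\end{equation}

If $\tau$ is infinite, then $b^\pm=0$, and dividing the equation of $h_j$ by
$\tau_j^2$ gives $h=0$ in the limit. If $\tau$ is finite, then
\[
(L_0-\tau^2)h=-\lambda^2(b^++b^-)Q,\qquad(\tau-2\lambda)b^+=(\tau+2\lambda)b^-=0,
\]
and in particular $h$ is smooth. If one of $b^\pm$ were nonzero, the other would
vanish and $\tau^2=4\lambda^2$, which Lemma~\ref{LE:F} excludes. So $b^\pm=0$, and
then $h=0$ by \eqref{eq:S} and $\langle h,Y\rangle=0$. In both cases, we have a
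contradiction with \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR:2}]
Let $A$ be given by Lemma~\ref{LE:C}. By \eqref{eq:uw},
\[
(\partial_{tt}+L_0)(\theta u)+\lambda^2(\theta w+\theta\bar w)Q=F,\qquad
(\partial_t-2i\lambda)(\theta w)=G,
\]
where
\[
F=\theta\big(f-n(u)\big)+2\dot\theta u_t+\ddot\theta u,\qquad G=\theta r+\dot\theta w.
\]
We have $\|\rho^2n(u)\|\lesssim\delta\|\rho^2u\|\lesssim\delta D$. With
Lemma~\ref{LE:eq}, \eqref{eq:unif} and \eqref{eq:theta}, this gives
\begin{equation}\label{eq:FG}
\int_\R\big(\|\rho^2F\|^2+|G|^2\big)\ud t\lesssim
\delta^2+\delta^2\int_\R\theta^2D^2\ud t.
\end{equation}
We denote by a hat the Fourier transform in $t$, with kernel
$(2\pi)^{-\frac12}e^{-i\tau t}$. For each $\tau\in\R$, the function
$h=\widehat{\theta u}(\tau)$ belongs to $H^1_0$ and is orthogonal to $Y$. With
$b^+=\widehat{\theta w}(\tau)$ and $b^-=\widehat{\theta\bar w}(\tau)$, we have
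\[
(L_0-\tau^2)h+\lambda^2(b^++b^-)Q=\widehat F,\qquad
i(\tau-2\lambda)b^+=\widehat G,\qquad i(\tau+2\lambda)b^-=\widehat{\overline G}.
\]
We apply \eqref{eq:C} and integrate in $\tau$. By the Plancherel theorem,
\[
\int_\R\theta^2\big(\|\rho^2u\|^2+2|w|^2\big)\ud t\leq
\eps\int_\R\theta^2[u]_A^2\ud t+A\int_\R\big(\|\rho^2F\|^2+2|G|^2\big)\ud t,
\]
and the proposition follows from \eqref{eq:FG}.
\end{proof}

\section{End of the proof of Theorem~\ref{TH:1}}\label{S:6}

We take $\eps=1/(4C_0)$ and fix $A$ as in Proposition~\ref{PR:2}. For $\delta$ small,
Propositions~\ref{PR:1} and~\ref{PR:2} give
\[
\int_\R\theta^2D^2\ud t\leq
CA\delta^2+\Big(\frac14+CA\delta^2\Big)\int_\R\theta^2D^2\ud t.
\]
The integral is finite, since $D$ is bounded. We fix $\delta$ so that also
$CA\delta^2\leq\frac14$, absorb the last term, and let $T\to\infty$. This proves
\begin{equation}\label{eq:D}
\int_\R D^2\ud t\lesssim\delta^2.
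\end{equation}

The passage from \eqref{eq:D} to convergence is the usual one, as in \cite{KMM,KM}.
By Lemma~\ref{LE:eq} and \eqref{eq:loc}, the function $E=u_{tt}-u_{xx}$ satisfies
$\|\rho^2E\|\lesssim D$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\int\rho^4uu_t
=\|\rho^2u_t\|^2+\int\rho^4\big(uE-u_x^2+4\kappa uu_x\big)=\|\rho^2u_t\|^2+O(D^2).
\]
Since $\int\rho^4uu_t$ is bounded, \eqref{eq:D} shows that $\|\rho^2u_t\|^2$ is
integrable on $\R$. Now let
\[
\cM=|w|^2+\int\rho^4\big(u_t^2+u_x^2+u^2\big),
\]
so that
\[
\dot\cM=2\re(\bar wr)+2\int\rho^4u_t\big(E+4\kappa u_x+u\big).
\]
We find $\cM+|\dot\cM|\lesssim D^2+\|\rho^2u_t\|^2$. Both $\cM$ and $\dot\cM$ are thus
integrable on $\R$, and $\cM(t)\to0$ as $t\to\pm\infty$. Finally,
$|w|=a^2+\lambda^{-2}\dot a^2$ and, by \eqref{eq:dec},
\[
\phi-H=aY-a^2Q+u,\qquad\phi_t=\dot aY-2a\dot aQ+u_t.
\]
So $(\phi-H,\phi_t)$ tends to $0$ in $H^1(0,X)\times L^2(0,X)$ for every $X>0$. By
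oddness, Theorem~\ref{TH:1} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and
scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975),
151--218.

\bibitem{CLY} G. Chen, Y. Li and Z. Yang, \emph{Asymptotic stability of moving kinks
with an internal mode}, arXiv:2611.13279.

\bibitem{CDM} S. Cuccagna, D. Del Santo and M. Maeda, \emph{The virial--Kato method
and the asymptotic stability of solitons of the generalized Benjamin, Bona and Mahony
equation}, arXiv:2610.41549.

\bibitem{CM1} S. Cuccagna and M. Maeda, \emph{Asymptotic stability of kink with
internal modes under odd perturbation}, arXiv:2203.13468.

\bibitem{CM2} S. Cuccagna and M. Maeda, \emph{On small energy solutions of the
nonlinear Schr\"odinger equation in 1D with a generic trapping potential with a single
eigenvalue}, arXiv:2409.20191.

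\bibitem{CM3} S. Cuccagna and M. Maeda, \emph{On stabilization at a soliton for
generalized Korteweg--De Vries pure power equation for any power $p\in(1,5)$},
arXiv:2502.05579.

\bibitem{CMS} S. Cuccagna, M. Maeda and S. Scrobogna, \emph{Small energy stabilization
for 1D nonlinear Klein Gordon equations}, arXiv:2206.08012.

\bibitem{Ha} P. Hartman, \emph{Ordinary differential equations}, Wiley, New York,
1964.

\bibitem{HPW} D. B. Henry, J. F. Perez and W. F. Wreszinski, \emph{Stability theory
for solitary-wave solutions of scalar field equations}, Comm. Math. Phys. \textbf{85}
(1982), 351--361.

\bibitem{KM} M. Kowalczyk and Y. Martel, \emph{Kink dynamics under odd perturbations
for (1+1)-scalar field models with one internal mode}, arXiv:2203.04143 (March 2022).

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Kink dynamics in the
$\phi^4$ model: asymptotic stability for odd perturbations in the energy space},
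J. Amer. Math. Soc. \textbf{30} (2017), 769--798.

\bibitem{KMM2} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Soliton dynamics for the
1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math.
Soc. \textbf{24} (2022), 2133--2167.

\bibitem{KMMV} M. Kowalczyk, Y. Martel, C. Mu\~noz and H. Van Den Bosch, \emph{A
sufficient condition for asymptotic stability of kinks in general (1+1)-scalar field
models}, Ann. PDE \textbf{7} (2021), Paper No.~10.

\bibitem{LL} Y. Li and J. L\"uhrmann, \emph{Soliton dynamics for the 1D quadratic
Klein-Gordon equation with symmetry}, arXiv:2203.11371.

\bibitem{MM} Y. Martel and F. Merle, \emph{A Liouville theorem for the critical
generalized Korteweg--de Vries equation}, J. Math. Pures Appl. \textbf{79} (2000),
339--425.

\bibitem{Si} I. M. Sigal, \emph{Nonlinear wave and Schr\"odinger equations. I.
Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. \textbf{153}
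(1993), 297--320.

\bibitem{SW} A. Soffer and M. I. Weinstein, \emph{Resonances, radiation damping and
instability in Hamiltonian nonlinear wave equations}, Invent. Math. \textbf{136}
(1999), 9--74.

\end{thebibliography}

\end{document}
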